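\documentclass[numbers=withendperiod]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textsc{Remark}}
\newtheorem{example}[thm]{\textsc{Example}}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\DZ}{\mathscr{Z}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aq}{\mathfrak{A}}
\newcommand{\Uq}{\mathfrak{U}}
\newcommand{\g}{\mathfrak{g}}
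\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Sol}{\mathbf{Sol}}
\newcommand{\Env}{\mathbf{Env}}
\newcommand{\End}{\mathbf{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title{Loop group representations as a generalised centre of the String 2-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact simple simply-connected Lie group and $k$ a positive level.
Weis showed that the Drinfel'd centre of the String 2-group $G_k$ is, with one
exception, the invertible part of the category $\Rep^k LG$ of positive energy
representations of the loop group. He asked whether a generalised centre recovers
the whole category. We show that one does. We let the germs of curves in $G_k$ act on
a union of von Neumann algebras, such as the algebra of free fermions, and take
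the bicommutant. The result is the same tensor category in every positive energy
representation, and its Drinfel'd centre is $\Rep^k LG$ as a braided tensor
category. The main step is a rigidity theorem: every endomorphism with a
half-braiding against the germs is local. If the energy condition is dropped,
the only irreducible objects that remain central are those of the ordinary centre.
\end{abstract}

\tableofcontents

\addsec{Introduction}
Let $G$ be a compact simple simply-connected Lie group and
$k\in H^4(BG,\IZ)\cong\IZ$ a positive level. Attached to this pair are the String
2-group $G_k$ and the braided tensor category $\Rep^k LG$ of positive energy
representations of the loop group. Weis~\cite{Wei22} computed the Drinfel'd
centre $\DZ G_k$ and found that it is the invertible part of $\Rep^k LG$, except
for $E_8$ at level 2. He asked whether all of $\Rep^k LG$ is a generalised centre
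of $G_k$. In this note we give an affirmative answer.

It is not enough to linearise $G_k$. This produces the category of twisted
skyscraper sheaves on $G$~\cite{FHLT10}. Its objects have integer dimensions,
and so do those of its centre, whereas $\Rep^2 L\mathrm{SU}(2)$ has an object of
dimension $\sqrt2$. We imitate instead the passage from a group $\Gamma$ of
unitary operators to the von Neumann algebra $\Gamma''$, whose centre can be much
larger than the span of the centre of $\Gamma$.

\subsection*{The String 2-group and its germs}
The 2-group $G_k$ has a finite-dimensional model~\cite{SP11} and a strict model
in terms of paths~\cite{BCSS07,LW23}. We use the second. Its objects are the smooth
maps $\gamma:\IR\to G$ that are trivial near $-\infty$ and constant near
$+\infty$. Its morphisms are the elements of the level $k$ central extension
$\hO$ of the group of compactly supported loops. If we no longer ask that $\gamma$ be
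constant near $+\infty$, we obtain a 2-group
\[
    \GG\supset G_k .
\]
Its isomorphism classes of objects are the germs at $+\infty$ of curves in $G$, and
$G_k$ is the full sub-2-group of constant germs. We treat $\GG$ as a
\emph{discrete} 2-group. The smooth structure of $G_k$ is remembered only through
its curves.

\subsection*{The generalised centre}
We represent $\GG$ on algebras $B$ that are increasing unions of von Neumann algebras.
Objects act by automorphisms and morphisms by unitaries, so a
representation gives a tensor functor $\GG\to\End(B)$. It has \emph{positive
energy} if $\hO$ generates the same local von Neumann algebras as in the vacuum
representation (Definition~\ref{def:rep}). The union $\Aq$ of these local algebras
is the smallest example. Another is the algebra of free fermions on the line, on which
paths act by gauge transformations.

The \emph{commutant} $\GG'$ is the full subcategory of $\End(B)$ on the endomorphisms that
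admit a half-braiding against $\GG$. The \emph{bicommutant} $\GG''$ is the
tensor category of endomorphisms equipped with a half-braiding against $\GG'$.
The \emph{generalised centre} of $G_k$ is the Drinfel'd centre $\DZ(\GG'')$.
All half-braidings in this note are unitary.

\subsection*{Statement of Results}
A \emph{soliton} is an endomorphism of $\Aq$ that is the identity near $-\infty$.

\begin{thmA}
In every positive energy representation, the bicommutant $\GG''$ is equivalent to
the tensor category of solitons. There is a braided equivalence
\[
    \DZ(\GG'')\simeq\Rep^k LG .
\]
\end{thmA}

For example, let $\mathrm{SU}(n)$ act on $N=nk$ free fermions by $k$ copies of the
standard representation. The algebra $B$ depends only on $N$, so the group and the
level enter only through the 2-group. Theorem~A extracts
$\Rep^k L\mathrm{SU}(n)$ from this action, with its fusion product and its braiding, by
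taking commutants. We also show that $\Rep^k LG$ is the centre of the 2-category of all positive
energy representations of $\GG$ (Theorem~\ref{thm:centre}).

The definition of $\GG'$ contains no continuity or localisation condition.
The main step is to show that none is needed.

\begin{thmB}
A homomorphism between positive energy representations admits a half-braiding
against $\GG$ if and only if it fixes all loops supported near $+\infty$.
In particular, an endomorphism of $\Aq$ admits half-braidings against the germs
at both ends of the line if and only if it is localised in a bounded interval,
that is, if and only if it is an object of $\Rep^k LG$.
\end{thmB}

The last result locates the ordinary centre inside the generalised one.

\begin{thmC}
The action of $G_k$ induces a braided functor $\DZ G_k\to\Rep^k LG$. An
irreducible object of $\Rep^k LG$ is in its essential image if and only if it extends
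to the centre of the 2-category of \emph{all} representations of $\GG$, with no
energy condition.
\end{thmC}

Thus the extra invertible object of $E_8$ at level 2 behaves like the
non-invertible ones: it is central only in positive energy representations.

Our construction is not finite-dimensional. It uses the path model of $G_k$ and
one positive energy representation of it. By Theorem~A the choice of
representation does not matter, and by Theorem~C positivity cannot simply be omitted.
If the locality in Theorem~B is built into the definition of $\GG'$, then Theorem~A
holds for all compact connected groups (Theorem~\ref{thm:connected}).

\subsection*{Earlier work}
The closest result is due to Henriques~\cite{Hen17a,Hen17b}. He showed that
$\Rep^k LG$ is the Drinfel'd centre of a category of solitons, described as
representations of the based loop group, and proposed that category as the value
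of Chern--Simons theory on a point. He noted in~\cite[\S2]{Hen17a} that no relation
to the skyscraper sheaves of~\cite{FHLT10} was known. Our solitons are a variant of
his, in the framework of~\cite{Mug05}. The computation of their centre is the analogue of
his theorem, and the proof of Theorem~\ref{thm:envelope} adapts his use of an
absorbing object. The new points are that the String 2-group generates this
category, in every positive energy representation, and Theorems~B and~C.

Bicommutants of tensor categories were studied in~\cite{HP17}, and
representations of the String 2-group on von Neumann algebras
in~\cite{ST04,KLW23}. The centre of the measurable linearisation of $G_k$ is described
in~\cite{JLTWZ26}. Freed and Teleman~\cite{FT15} obtained $\Rep^k LG$ from twisted
matrix factorisations on $G$, as a linear category.

\subsection*{Structure}
Section~\ref{sec:paths} recalls the path model and the vacuum algebra.
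Section~\ref{sec:reps} introduces representations and their commutants. We prove
Theorem~B in Section~\ref{sec:local}, Theorem~A in Section~\ref{sec:centre} and
Theorem~C in Section~\ref{sec:compare}.

\section{The path model}\label{sec:paths}

\subsection*{Paths and germs}
We identify $\IR$ with the complement of a point $\infty$ in the circle. The support of a
map $\gamma:\IR\to G$ is the closure of $\{x:\gamma(x)\neq e\}$. Let $P$ be the
group of smooth maps whose support is bounded below, and $P_{>n}$ the subgroup of
maps supported in $(n,\infty)$. For an open interval $I$, let $\Omega_I$ be the
group of smooth maps with compact support in $I$. We write $\Omega$,
$\Omega_{>n}$ and $\Omega_{<n}$ when $I$ is $\IR$, $(n,\infty)$ and
$(-\infty,n)$. A hat denotes the preimage in the level $k$ central extension
$\widehat{LG}$. When no confusion can arise, we use the same letter for an element of
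$\hO$ and its image in $\Omega$.

Fix a non-zero element $X_0$ of the compact Lie algebra $\g$, and $g_0\in G$ with
$\Ad(g_0)X_0=-X_0$. A coroot and the corresponding reflection will do.

\begin{lem}\label{lem:generate}
The group $\Omega_I$ is generated by the loops $\exp(fX)$, with
$f\in C_c^\infty(I,\IR)$ and $X$ conjugate to $X_0$. It is perfect. If $I$ is a
union of open intervals $I_j$, then $\Omega_I$ is generated by the $\Omega_{I_j}$.
\end{lem}
\begin{proof}
As $\g$ is simple, it has a basis $X_1,\dots,X_d$ of conjugates of $X_0$. A loop
with values close to $e$ has the form $\exp(f_1X_1)\cdots\exp(f_dX_d)$. Every loop
is a product of such loops, because it has a compactly supported null-homotopy.
The loop $\exp(2fX_0)$ is the commutator of $\exp(fX_0)$ with a loop equal to
$g_0$ on the support of $f$. The same holds for conjugates of $X_0$, so $\Omega_I$ is perfect. For the last claim, apply
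a partition of unity to $f$.
\end{proof}

It follows that elements of $\hO$ with disjoint supports commute, since their
commutator is given by a $U(1)$-valued bihomomorphism of perfect groups.

An \emph{$n$-cut-off} of $\gamma\in P$ is an element $h\in\hO$ with
$h^{-1}\gamma\in P_{>n}$. One is obtained by following $\gamma$ a little beyond time $n$ and then
retracing it. If $\gamma\in P_{>0}$ and $n\geq0$, we can take $h\in\hO_{(0,n+2)}$.
The group $P$ acts on $\hO$ by
\[
    \gamma\cdot h'=hh'h^{-1},
\]
where $h'\in\hO_{<n}$ and $h$ is any $n$-cut-off of $\gamma$. This makes $\hO\to P$ a crossed module.

\begin{defn}
The \emph{2-group of germs} $\GG$ is the strict 2-group of this crossed module.
Its objects are the elements of $P$, and $h\in\hO$ is a morphism
$\gamma\to h\gamma$.
\end{defn}

The full sub-2-group on eventually constant paths is the model of $G_k$
from~\cite{BCSS07,LW23}, with paths parametrised by $\IR$. Exchanging the two
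ends of the line gives the \emph{mirror image} of $\GG$.\footnote{The exchange replaces $G_k$ by
$G_{-k}$ and reverses the braidings below. We name the ends so that signs agree
with~\cite{Wei22}. The proofs do not depend on this choice.}

\subsection*{The vacuum algebra}
Let $\pi$ be the vacuum representation of $\widehat{LG}$ on $H_0$, with vacuum
vector $\xi_0$. For a non-dense open arc $I\subset S^1$, let $\A(I)$ be the von Neumann
algebra generated by the loops supported in $I$. We use the following standard
facts~\cite{GW84,GF93,TL97,Was98}.
\begin{itemize}
\item[(N1)] Each $\A(I)$ is a type III factor with cyclic vector $\xi_0$.
Its commutant is the algebra of the complementary arc.
\item[(N2)] There is a projective unitary representation $U$ of
$\mathrm{Diff}^+(S^1)$ with $U(g)\A(I)U(g)^*=\A(gI)$. If $g$ is the identity on
$I$, then $U(g)$ commutes with $\A(I)$.
\item[(N3)] If a point divides $I$ into arcs $I_1,I_2$, then
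$\A(I)=\A(I_1)\vee\A(I_2)$.
\item[(N4)] If $\bar I\subset J$, there is a type I factor between $\A(I)$ and
$\A(J)$.
\end{itemize}
Let $\Aq$ be the union of the $\A(I)$ over bounded intervals $I\subset\IR$. No
closure is taken. Let $\Aq_{>n}$ and $\Aq_{<n}$ be the unions over bounded
intervals in $(n,\infty)$ and in $(-\infty,n)$. By (N1) and (N3),
\begin{equation}\label{eq:duality}
    \Aq\cap(\Aq_{<n})'=\Aq_{>n},\qquad \Aq\cap(\Aq_{>n})'=\Aq_{<n}.
\end{equation}

An endomorphism of $\Aq$ is \emph{localised} if it is the identity on $\Aq_{<a}$
and on $\Aq_{>b}$ for some $a<b$. Localised endomorphisms form a tensor category
under composition. It has the Doplicher--Haag--Roberts braiding
\begin{equation}\label{eq:DHR}
    \beta_{\rho,\tau}=\tau(t)\,t^*:\rho\tau\to\tau\rho ,
\end{equation}
where $t\in\Aq$ is any unitary such that $\Ad(t^*)\rho$ is localised to the
left of $\tau$. Such unitaries exist by (N2); see Section~\ref{sec:centre}.

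This braided category is our model of $\Rep^k LG$. It is equivalent to the
category of non-zero separable representations of the net
$\A$~\cite[App.~B]{KLM01},~\cite[\S2]{Mug05}, and these are the direct sums of
irreducible positive energy representations of level $k$~\cite{Hen19}. The
finite direct sums form a modular tensor category, which is braided equivalent
to the vertex operator algebra model used in~\cite{Wei22}, by~\cite{Gui20}. As
is customary with endomorphisms, we leave out the zero object.

\section{Representations of the String 2-group}\label{sec:reps}

\subsection*{Representations}
By an \emph{algebra} we mean the union $B$ of an increasing sequence
$B_1\subset B_2\subset\cdots$ of non-zero von Neumann algebras, with unital normal
inclusions. We call the $B_m$ its \emph{stages}. A \emph{homomorphism}
$\theta:B\to C$ is a unital $*$-homomorphism that maps each stage normally into
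some stage. An \emph{intertwiner} $s:\theta\to\theta'$ is an element $s\in C$
with $s\theta(b)=\theta'(b)s$ for all $b$. These form a strict 2-category, and we write
$\End(B)$ for the tensor category of endomorphisms of $B$. The stages of $\Aq$ are the algebras
$\A((-m,m))$.

\begin{defn}\label{def:rep}
A \emph{representation} of $\GG$ on an algebra $B$ is a homomorphism $u$ from
$\hO$ to the unitary group of $B$, which is the identity on $U(1)$, such that
\begin{enumerate}
\item for each bounded interval $I$, the group $u(\hO_I)$ lies in some stage;
\item each stage commutes with $u(\hO_{>n})$ for some $n$.
\end{enumerate}
It has \emph{positive energy} if the stages have separable preduals and
$\pi(h)\mapsto u(h)$ extends to a homomorphism $\Aq\to B$.
\end{defn}

The action of the objects of $\GG$ is determined by $u$. If $b$ commutes with
$u(\hO_{>n})$ and $h$ is an $n$-cut-off of $\gamma\in P$, set
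\[
    \alpha_\gamma(b)=u(h)\,b\,u(h)^* .
\]
This is independent of the choices and defines an action of $P$ on $B$. It satisfies
$\alpha_h=\Ad u(h)$ and $\alpha_\gamma(u(h))=u(\gamma\cdot h)$ for $h\in\hO$, so
$(\alpha,u)$ is a strict tensor functor $\GG\to\End(B)$.

For a positive energy representation, the homomorphism $\Aq\to B$ is unique, and
it is injective because the $\A(I)$ are factors. We regard it as an inclusion.
Each stage of $B$ then commutes with some $\Aq_{>n}$.

\begin{example}
The algebra $\Aq$ is a positive energy representation, with $u=\pi$. So is the union of the local algebras
of any conformal net containing $\A$.
\end{example}

\begin{example}
Let $G\to\mathrm{SU}(N)$ be a representation of Dynkin index $k$. On the
fermionic Fock space of the polarised Hilbert space $L^2(S^1,\IC^N)$, let $B_m$ be the von Neumann algebra
generated by the fields $a(f)$ with $f$ supported in $(-m,m)$. Paths act by
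$\alpha_\gamma(a(f))=a(\gamma f)$. Loops act by inner automorphisms, and $\hO$ is the group of
unitaries that implement them. This is a positive energy
representation~\cite{PS86,Was98}.
\end{example}

\begin{example}\label{ex:universal}
Let $W$ be the universal von Neumann algebra for unitary representations of the
discrete group $\hO$ that are the identity on $U(1)$. For a subgroup
$N\subset\Omega$, let $W(N)\subset W$ be the von Neumann algebra generated by $u(\widehat N)$. It is
universal for $\widehat N$, because every representation of $\widehat N$ is
contained in the one that it induces. The union $\Uq$ of the algebras
$W(\Omega_{(-m,m)})$ is a representation of $\GG$. It does not have positive energy.
\end{example}

\subsection*{Commutants}
\begin{defn}\label{def:halfbraiding}
Let $B,C$ be representations and $\theta:B\to C$ a homomorphism of the
underlying algebras. A \emph{half-braiding} for $\theta$ against $\GG$ is a
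family of unitary intertwiners
$w_\gamma:\theta\alpha_\gamma\to\alpha_\gamma\theta$, for $\gamma\in P$, such that
\begin{equation}\label{eq:hexagon}
    w_{\gamma\delta}=\alpha_\gamma(w_\delta)\,w_\gamma,\qquad
    w_h=u(h)\,\theta(u(h))^*\quad\text{for }h\in\hO .
\end{equation}
We call $\theta$ \emph{local} if there is an $n$ such that
$\theta(u(h))=u(h)$ for all $h\in\hO_{>n}$.
\end{defn}

The first equation in~\eqref{eq:hexagon} is the hexagon equation, and the second
is naturality. A local homomorphism has a canonical half-braiding
\begin{equation}\label{eq:canonical}
    w^\theta_\gamma=u(h)\,\theta(u(h))^*,
\end{equation}
where $h$ is an $n$-cut-off of $\gamma$ and $n$ is large. Locality makes this
independent of $h$. The required identities hold for loops, and each of them can be
checked after replacing all paths by cut-offs. By normality, a local
homomorphism between positive energy representations is the identity on some
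$\Aq_{>n}$.

\begin{defn}\label{def:envelope}
Let $\KK$ be a collection of representations. We view it as a 2-category, with
local homomorphisms and their intertwiners. An object of the \emph{envelope}
$\Env(\KK)$ consists of an endomorphism $\varphi_B$ of each $B\in\KK$ and a
unitary intertwiner $e_\theta:\theta\varphi_B\to\varphi_C\theta$ for each local
$\theta:B\to C$, such that
\begin{equation}\label{eq:natural}
    e_{\theta'\theta}=e_{\theta'}\,\theta'(e_\theta),\qquad
    e_{\theta_2}\,s=\varphi_C(s)\,e_{\theta_1}\quad\text{for }s:\theta_1\to\theta_2 .
\end{equation}
A morphism $(\varphi,e)\to(\varphi',e')$ is a family of intertwiners
$x_B:\varphi_B\to\varphi'_B$ with $e'_\theta\,\theta(x_B)=x_C\,e_\theta$. The
tensor product is $(\varphi_B\varphi'_B,\ \varphi_C(e'_\theta)e_\theta)$.

The \emph{centre} $\DZ(\KK)$ is the full subcategory of $\Env(\KK)$ on the objects
for which every $\varphi_B$ is local.
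\end{defn}

So $\DZ(\KK)$ is the category of natural endomorphisms of the identity of $\KK$.
The assignment $\gamma\mapsto(\alpha_\gamma,w^\theta_\gamma)$ is a tensor functor
$\GG\to\Env(\KK)$.

\subsection*{Homomorphisms to the vacuum algebra}
We need two families of local homomorphisms. For the first, choose a
diffeomorphism $f:\IR\to(n,\infty)$ that is the identity near $+\infty$. Define
\begin{equation}\label{eq:sigma}
    \sigma_n:\Aq\to\Aq_{>n}\subset\Aq
\end{equation}
on $\A(I)$ as $\Ad U(g)$, where $g$ is any compactly supported diffeomorphism of $\IR$ that
agrees with $f$ on $I$. By (N2), this is a well-defined local endomorphism. The
second family is provided by the next result.

\begin{prop}\label{prop:kappa}
Every positive energy representation $B$ admits a homomorphism
$\kappa:B\to\Aq$ that is the identity on $\Aq_{>0}$.
\end{prop}
\begin{proof}
Put $B_0=\IC$. Choose integers $0=n_0<n_1<\cdots$ such that $B_m$ commutes with
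$\Aq_{>n_m}$, and let $E_m=B_m\vee\A((0,n_m+1))$. We construct injective normal
homomorphisms $\kappa_m:E_m\to\Aq$, each extending the previous one, such that
$\kappa_m$ is the identity on $\A((0,n_m+1))$ and
\[
    \kappa_m(B_m)\subset\A((-m-1,n_m)).
\]
Their union is the required $\kappa$. Let $\kappa_0$ be the inclusion. Suppose
$\kappa_m$ is given, and write $n=n_{m+1}$.

First we extend $\kappa_m$ to $E'=B_m\vee\A((0,n+2))$. Choose a diffeomorphism
$g$ with compact support in $(n_m,\infty)$ and $g(n+2)=n_m+1$. Then
$U(g)\in\Aq_{>n_m}$ commutes with $B_m$ and with $\kappa_m(B_m)$. Hence
$\kappa'=\Ad U(g)^*\circ\kappa_m\circ\Ad U(g)$ is defined on $E'$, extends
$\kappa_m$, and is the identity on $\A((0,n+2))$.

Next we extend it to $E''=B_{m+1}\vee\A((0,n+2))$, as a representation on $H_0$.
Two faithful normal representations of a von Neumann algebra on separable
Hilbert spaces are unitarily equivalent if both commutants are properly
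infinite~\cite[\S V.3]{Tak79}. The commutant of $\kappa'(E')$ contains the algebra
of an arc around $\infty$, so it is properly infinite. Thus $\kappa'$ is
equivalent to the restriction of an infinite multiple of a faithful normal
representation of $E''$. In other words, it extends to a faithful normal representation
$\kappa''$ of $E''$ on $H_0$.

Finally we move the image into $\Aq$. The algebra $\kappa''(B_{m+1})$ commutes
with $\A((n,n+2))$. Choose a diffeomorphism $g'$ of the circle that is the
identity on $[-m-1,n+1]$ and stretches $(n,n+2)$ onto the arc running from $n$
through $\infty$ to $-m-2$. Let $\kappa_{m+1}$ be the restriction of
$\Ad U(g')\circ\kappa''$ to $E_{m+1}$. By (N2), it extends $\kappa_m$ and is the
identity on $\A((0,n+1))$. By (N1), it maps $B_{m+1}$ into $\A((-m-2,n))$.
\end{proof}

\section{Half-braidings and locality}\label{sec:local}
In this section we prove Theorem~B. A group-theoretic argument shows that a
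half-braiding maps all loops near $+\infty$ into a single stage. Its inverse is then a
representation of level zero, and positivity of the energy forces this
representation to be trivial.

\subsection*{Chains of subgroups}
The diagonal argument in the next proof is familiar from the theory of automatic
continuity; see for example~\cite{RS07}.

\begin{lem}\label{lem:chain}
Suppose that $P_{>0}$ is the union of an increasing sequence of subgroups
$\Gamma_m$. Then $\Omega_{>n}\subset\Gamma_m$ for some $m$ and some $n\geq0$.
\end{lem}
\begin{proof}
Suppose not. Then there are disjoint bounded open intervals $J_j\subset(1,\infty)$
tending to $+\infty$, open intervals $I_j$ with $\bar I_j\subset J_j$, and loops
$h_j\in\Omega_{I_j}$ with $h_j\notin\Gamma_j$. For $S\subset\IN$, regard the full product
$\Pi_S=\prod_{j\in S}\Omega_{J_j}$ as a subgroup of $P_{>0}$.

Partition $\IN$ into infinite sets $S_1,S_2,\dots$. For some $m$, the projection
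$\Gamma_m\cap\Pi_\IN\to\Pi_{S_m}$ is surjective. Otherwise we could choose an
element of each $\Pi_{S_m}$ outside the image, and together these would form an element
of $\Pi_\IN$ that lies in no $\Gamma_m$. Fix such an $m$ and put $S=S_m$.

Choose $b\in\Pi_S$ equal to $g_0$ on $I_j$ for every $j\in S$. After increasing
$m$, with $S$ fixed, we have $b\in\Gamma_m$. By surjectivity of the projection,
$N=\Gamma_m\cap\Pi_S$ is normal in $\Pi_S$. For $j\in S$ and
$f\in C_c^\infty(I_j,\IR)$, it therefore contains
\[
    \exp(fX_0)\,b\,\exp(-fX_0)\,b^{-1}=\exp(2fX_0).
\]
Conjugating by loops that are constant on $I_j$, we can replace $X_0$ by any of its
conjugates. So $\Omega_{I_j}\subset N$ by Lemma~\ref{lem:generate}. For $j\in S$
with $j\geq m$, this contradicts $h_j\notin\Gamma_j$.
\end{proof}

\subsection*{Representations of level zero}
We recall the infinitesimal form of $\pi$~\cite{GW84,PS86}. There is a dense subspace
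$H^\infty\subset H_0$, containing $\xi_0$ and preserved by operators $d\pi(F)$
that depend complex linearly on $F\in C^\infty(S^1,\g_\IC)$. For real $F$, the
operator $d\pi(F)$ is essentially skew-adjoint, and it generates a lift of the one-parameter group
$\exp(tF)$. For real $F,F'$, the difference
$[d\pi(F),d\pi(F')]-d\pi([F,F'])$ is an imaginary scalar. Finally, for a suitable
angular coordinate $y$ and Hermitian norm on $\g_\IC$,
\begin{equation}\label{eq:vacuum}
    \|d\pi(F)\xi_0\|^2=k\sum_{r<0}|r|\,\|F_r\|^2
    \qquad\text{for }F=\sum_r F_r\,e^{iry}.
\end{equation}
Positivity of the energy enters through the absence of positive $r$ in this sum.

\begin{prop}\label{prop:levelzero}
Let $I$ be a bounded interval and $v$ a unitary representation of the abstract
group $\Omega_I$ on a Hilbert space $K$. Suppose that
$\pi(h)\mapsto\pi(h)\otimes v(h)$ extends to a normal representation of $\A(I)$
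on $H_0\otimes K$. Then $v$ is trivial.
\end{prop}
\begin{proof}
\emph{Smooth vectors.} Let $V:H_0\to H_0\otimes K$ be a bounded map of
$\A(I)$-modules. For $\zeta,\zeta'\in H_0$, put
\[
    b_V(\zeta,\zeta')=(\langle\zeta|\otimes1)V\zeta'\in K .
\]
This is bounded, antilinear in $\zeta$ and linear in $\zeta'$. It satisfies
$v(h)\,b_V(\zeta,\zeta')=b_V(\pi(h)\zeta,\pi(h)\zeta')$. Let $D$ be the span of
these vectors, over all $V$ and all $\zeta,\zeta'\in H^\infty$. For
$F\in C_c^\infty(I,\g)$, the one-parameter group $v(\exp tF)$ is differentiable on
$D$. After extending its derivative complex linearly in $F$, we have
\begin{equation}\label{eq:dv}
    dv(F)\,b_V(\zeta,\zeta')
    =b_V(d\pi(\bar F)\zeta,\zeta')+b_V(\zeta,d\pi(F)\zeta').
\end{equation}
Imaginary scalars cancel between the two slots, so $dv$ is a Lie algebra
representation on $D$. The formal adjoint of $dv(F)$ is $-dv(\bar F)$.

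Let $D_0\subset D$ be the subspace of vectors $b_V(\xi_0,\xi_0)$. The ranges of
the maps $V$ span a dense subspace of $H_0\otimes K$, because $H_0$ is a faithful normal
$\A(I)$-module. We may precompose $V$ with any element of $\A(I)'$, and $\xi_0$ is
cyclic for that algebra. Hence the vectors $V\xi_0$ are dense in $H_0\otimes K$, and
$D_0$ is dense in $K$.

\emph{An estimate.} Fix $f\in C_c^\infty(I,\IR)$. For $X\in\g$ and $j\geq1$, put
$F_j^X=fe^{ijy}X$. We claim that
\begin{equation}\label{eq:estimate}
    \sum_{j\geq1}\frac1j\,\|dv(F_j^X)\eta\|^2<\infty
    \qquad\text{for }\eta=b_V(\xi_0,\xi_0)\in D_0 .
\end{equation}
We bound the two terms of~\eqref{eq:dv} separately. Since $f$ is smooth,
\eqref{eq:vacuum} shows that $\|d\pi(F_j^X)\xi_0\|$ decreases rapidly in $j$. This deals
with the second term. For the first, put
$\zeta_j=j^{-1/2}d\pi(\overline{F_j^X})\xi_0$. Multiplication by $f$ is bounded on
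the Sobolev space $H^{1/2}(S^1)$. So by~\eqref{eq:vacuum} there is a constant $C$ such that
\[
    \Big\|\sum_j c_j\zeta_j\Big\|^2\leq C\sum_j|c_j|^2
\]
for all finite sequences $(c_j)$. Thus $(\zeta_j)$ is the image of an orthonormal
sequence under a bounded operator. The antilinear map
$\zeta\mapsto b_V(\zeta,\xi_0)$ is Hilbert--Schmidt, with Hilbert--Schmidt norm $\|V\xi_0\|$.
Hence $\sum_j\|b_V(\zeta_j,\xi_0)\|^2<\infty$, which proves~\eqref{eq:estimate}.

\emph{The harmonic series.} As $F_j^X$ commutes with $\overline{F_j^X}$, we have
$\|dv(\overline{F_j^X})\eta\|=\|dv(F_j^X)\eta\|$. For $X,Y\in\g$, the bracket
$[F_j^X,\overline{F_j^Y}]=f^2[X,Y]$ does not depend on $j$. So for
$\eta,\eta'\in D_0$ and every $j$,
\[
    \big|\langle\eta',dv(f^2[X,Y])\eta\rangle\big|
    \leq\|dv(F_j^X)\eta'\|\,\|dv(F_j^Y)\eta\|
       +\|dv(F_j^Y)\eta'\|\,\|dv(F_j^X)\eta\| .
\]
Divide by $j$ and sum over $j$. The right hand side converges
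by~\eqref{eq:estimate} and the Cauchy--Schwarz inequality. Since $\sum1/j$ diverges, the
left hand side is zero.

The elements $f^2[X,Y]$ span $C_c^\infty(I,\g)$. Hence $dv(F)\eta=0$ for all $F$
and all $\eta\in D_0$. The function $t\mapsto v(\exp tF)\eta$ then has derivative zero,
so $v(\exp F)=1$. By Lemma~\ref{lem:generate}, $v$ is trivial.
\end{proof}

\subsection*{The commutant}
\begin{thm}\label{thm:local}
Let $B,C$ be positive energy representations. A homomorphism $\theta:B\to C$
admits a half-braiding against $\GG$ if and only if it is local.
\end{thm}
\begin{proof}
A local homomorphism has the half-braiding~\eqref{eq:canonical}. Conversely, let
$w$ be a half-braiding for $\theta$.

Suppose that the stage $C_m$ commutes with $u(\hO_{>r})$, where $r\geq0$. On $C_m$, every
$\gamma\in P_{>0}$ acts like an element of $\hO_{(0,r+2)}$. So the algebras
$\alpha_\gamma(C_m)$ with $\gamma\in P_{>0}$ lie in a single stage. They generate a von Neumann
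algebra $C_m^+$ that is invariant under $P_{>0}$. By~\eqref{eq:hexagon}, the sets
\[
    \Gamma_m=\{\gamma\in P_{>0}:w_\gamma\in C_m^+\}
\]
are subgroups. They increase, and their union is $P_{>0}$. By
Lemma~\ref{lem:chain}, there are $m,n$ such that $w_h\in C_m^+$ for all
$h\in\Omega_{>n}$. Increase $n$ so that $C_m^+$ commutes with $\Aq_{>n}$. Then
\eqref{eq:hexagon} shows that $v(h)=w_h^*$ is a representation of $\Omega_{>n}$
in $C_m^+$, and that
\[
    \theta(u(h))=u(h)\,v(h)\qquad\text{for }h\in\hO_{>n}.
\]

Let $I$ be a bounded interval whose closure lies in $(n,\infty)$. By (N4), there is a
type I factor $M$ with $\A(I)\subset M\subset\A(J)$, for a bounded interval $J\subset(n,\infty)$. It commutes with
$C_m^+$, so the von Neumann algebra that they generate is $M\bar\otimes C_m^+$. The
restriction of $\theta$ is therefore a normal homomorphism
$\A(I)\to M\bar\otimes C_m^+$ sending $\pi(h)$ to $\pi(h)\otimes v(h)$. By
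Proposition~\ref{prop:levelzero}, $v$ is trivial on $\Omega_I$. As $I$ was
arbitrary, $\theta$ is local.
\end{proof}

The same proof applies to the mirror image of $\GG$. This gives the remaining part of Theorem~B.

\begin{cor}\label{cor:bothends}
An endomorphism of $\Aq$ is an object of $\Rep^k LG$ if and only if it admits
half-braidings against $\GG$ and against its mirror image.
\end{cor}

\begin{rmk}\label{rmk:constant}
Theorem~\ref{thm:local} fails for constant germs alone. A translation of the line
is not local, although it commutes with $G_k$ up to inner automorphisms. One can still describe
$\GG'$ using only $G_k$: by~\eqref{eq:hexagon} and~\eqref{eq:canonical}, an
endomorphism is local exactly when it has a half-braiding against $G_k$ that is
trivial on all paths supported near $+\infty$.
\end{rmk}

\section{The generalised centre}\label{sec:centre}
Let $B$ be a positive energy representation. By Theorem~\ref{thm:local}, $\GG'$ is
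the tensor category of local endomorphisms of $B$. Hence $\GG''=\Env(\{B\})$. We compute
envelopes first, and then their centres.

\subsection*{The bicommutant}
Let $\Sol\subset\End(\Aq)$ be the full tensor subcategory of \emph{solitons}:
endomorphisms that are the identity on some $\Aq_{<r}$. An
\emph{$n$-transporter} for a soliton $\rho$ is a unitary $t\in\Aq$ with
\[
    \rho(a)=t\,a\,t^*\qquad\text{for all }a\in\Aq_{<n}.
\]
Transporters exist for every $n$. Indeed, choose a compactly supported diffeomorphism $g$
with $g(r)>n$. Then $\rho$ fixes $U(g)^*aU(g)$ for $a\in\Aq_{<n}$, so
$t=\rho(U(g))U(g)^*$ will do.

If $x:\rho\to\rho'$ is an intertwiner and $t,t'$ are $n$-transporters for $\rho,\rho'$,
then $t'^*xt$ commutes with $\Aq_{<n}$. By~\eqref{eq:duality},
\begin{equation}\label{eq:transport}
    t'^*\,x\,t\in\Aq_{>n}.
\end{equation}
In particular, an $n$-transporter is unique up to right multiplication by a unitary in
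$\Aq_{>n}$. Transporters thus play the same role for solitons as cut-offs do for
paths, and we can copy the definition of the action of $\GG$. For $b$ in a positive energy
representation $B$, and a local homomorphism $\theta:B\to C$ to another, put
\begin{equation}\label{eq:induce}
    \rho_B(b)=t\,b\,t^*,\qquad e^\rho_\theta=t\,\theta(t)^* .
\end{equation}
Here $t$ is an $n$-transporter, with $n$ so large that $b$ commutes with
$\Aq_{>n}$ and $\theta$ is the identity on $\Aq_{>n}$. By~\eqref{eq:transport},
neither expression depends on $n$ or $t$. This is a form of
$\alpha$-induction~\cite{LR95,BE98}.

\begin{thm}\label{thm:envelope}
Let $\KK$ be any non-empty collection of positive energy representations. Then
$\Phi(\rho)=(\rho_B,e^\rho_\theta)$ defines an equivalence of tensor categories
\[
    \Phi:\Sol\longrightarrow\Env(\KK).
\]
\end{thm}
\begin{proof}
\emph{$\Phi$ is a tensor functor.} Each identity below involves finitely many
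elements and homomorphisms, so we may use one large $n$ for all of them. We have
\[
    e^\rho_\theta\,\theta(\rho_B(b))=t\,\theta(b)\,\theta(t)^*
    =\rho_C(\theta(b))\,e^\rho_\theta ,\qquad
    e^\rho_{\theta'}\,\theta'(e^\rho_\theta)=t\,\theta'\theta(t)^*=e^\rho_{\theta'\theta},
\]
and $e^\rho_{\theta_2}s=t\,s\,\theta_1(t)^*=\rho_C(s)\,e^\rho_{\theta_1}$ for
$s:\theta_1\to\theta_2$. So $\Phi(\rho)$ is an object of $\Env(\KK)$.

Let $x:\rho\to\rho'$ be an intertwiner. By~\eqref{eq:transport}, $t'^*xt$ commutes with $b$ and is
fixed by $\theta$. These two statements say that $x\rho_B(b)=\rho'_B(b)x$ and
$e^{\rho'}_\theta\theta(x)=x\,e^\rho_\theta$. So the constant family $x_B=x$ is a morphism
$\Phi(\rho)\to\Phi(\rho')$. This makes $\Phi$ a faithful functor.

Let $t'$ be an $n$-transporter for $\rho'$. Let $t$ be an $m$-transporter for
$\rho$, with $m\geq n$ so large that $t'\in\Aq_{<m}$ and that $e^{\rho'}_\theta$ commutes with
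$\Aq_{>m}$. Then $tt'$ is an $n$-transporter for $\rho\rho'$. It follows that
$(\rho\rho')_B=\rho_B\rho'_B$ and
\[
    e^{\rho\rho'}_\theta=t\,e^{\rho'}_\theta\,\theta(t)^*
    =\rho_C(e^{\rho'}_\theta)\,e^\rho_\theta .
\]
Thus $\Phi$ is a strict tensor functor.

For the rest of the proof, fix $B\in\KK$ and $\kappa:B\to\Aq$ as in
Proposition~\ref{prop:kappa}. For $C\in\KK$, let $\kappa_C:B\to C$ be $\kappa$
followed by the inclusion $\Aq\subset C$. It is the identity on $\Aq_{>0}$.

\emph{$\Phi$ is full.} Let $(x_C):\Phi(\rho)\to\Phi(\rho')$ be a morphism. After
conjugating by $0$-transporters, we may assume that $\rho$ and $\rho'$ are the identity
on $\Aq_{<0}$. Then $e^\rho_{\kappa_C}=e^{\rho'}_{\kappa_C}=1$, so
$x_C=\kappa(x_B)$ for every $C$. This element lies in $\Aq$ and does not depend on
$C$. It intertwines $\rho$ and $\rho'$, which are the restrictions of $\rho_C$ and $\rho'_C$ to $\Aq$.

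\emph{$\Phi$ is essentially surjective.} Let $(\varphi,e)\in\Env(\KK)$. Let
$s_{n,C}:B\to C$ be the local homomorphism $\sigma_n\kappa$ followed by
$\Aq\subset C$, with $\sigma_n$ as in~\eqref{eq:sigma}. Put $t_{n,C}=e_{s_{n,C}}$.
The image of $s_{n,C}$ lies in $\Aq_{>n}$, and this has two consequences.
\begin{itemize}
\item[(a)] If $c\in C$ commutes with $\Aq_{>n}$, then it is an intertwiner
$s_{n,C}\to s_{n,C}$. By~\eqref{eq:natural},
$\varphi_C(c)=t_{n,C}\,c\,t_{n,C}^*$.
\item[(b)] If $\theta:C\to D$ is the identity on $\Aq_{>n}$, then
$\theta s_{n,C}=s_{n,D}$. By~\eqref{eq:natural},
$e_\theta=t_{n,D}\,\theta(t_{n,C})^*$.
\end{itemize}
Replace $(\varphi,e)$ by the isomorphic object
\[
    \big(\Ad(t_{0,C}^*)\varphi_C,\ \ t_{0,D}^*\,e_\theta\,\theta(t_{0,C})\big).
\]
By (a) and (b), each $\varphi_C$ is now the identity on $\Aq_{<0}$, and
$e_\theta=1$ whenever $\theta$ is the identity on $\Aq_{>0}$. From here on,
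$t_{n,C}$ denotes the unitary attached to the new object. Properties (a) and (b)
hold for it as well.

Let $n\geq0$ and apply (b) to $\kappa_C$. Since $e_{\kappa_C}=1$, we get
$t_{n,C}=\kappa(t_{n,B})$. So $t_n=t_{n,C}$ lies in $\Aq$ and does not depend on $C$.
By (a), all the $\varphi_C$ restrict to the same endomorphism $\rho$ of $\Aq$. It is a
soliton, and $t_n$ is an $n$-transporter for it. Now (a) and (b) are exactly the
formulas~\eqref{eq:induce}, so $(\varphi,e)=\Phi(\rho)$.
\end{proof}

If $h$ is an $n$-cut-off of $\gamma\in P$, then $\pi(h)$ is an $n$-transporter for the
soliton $\alpha_\gamma$. Hence $\Phi$ is compatible with the functors from $\GG$
to the two sides.

\subsection*{The centre}
\begin{thm}\label{thm:centre}
In every positive energy representation, there is a braided equivalence
\[
    \DZ(\GG'')\simeq\Rep^k LG .
\]
Moreover, for every non-empty collection $\KK$ of positive energy
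representations, $\Phi$ restricts to a tensor equivalence $\Rep^k LG\simeq\DZ(\KK)$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:envelope}, $\GG''\simeq\Sol$. The solitons are the endomorphisms of
$\Aq$ that are local for the mirror image of $\GG$. Apply the mirror image of
Theorem~\ref{thm:envelope} to $\KK=\{\Aq\}$. It says that an endomorphism $\rho$ of
$\Aq$ has a half-braiding against $\Sol$ if and only if it is the identity on
some $\Aq_{>b}$. It also says that the half-braiding is then unique, and that every
intertwiner between such endomorphisms respects it.

The objects of $\DZ(\Sol)$ are therefore the solitons that are also the identity near
$+\infty$. So the forgetful functor $\DZ(\Sol)\to\End(\Aq)$ is an isomorphism onto the
full subcategory $\Rep^k LG$. By~\eqref{eq:induce}, the half-braiding of $\rho$
against $\tau$ is $t\,\tau(t)^*:\tau\rho\to\rho\tau$, where $\Ad(t^*)\rho$ is
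localised to the left of $\tau$. Its inverse is the braiding $\rho\tau\to\tau\rho$ of
the Drinfel'd centre, and this agrees with~\eqref{eq:DHR}.

For the second claim, note that $\rho_B$ restricts to $\rho$ on $\Aq$. It is
therefore local exactly when the soliton $\rho$ is localised.
\end{proof}

This completes the proof of Theorem~A. For $\KK=\{B\}$, the second claim reads
$\GG'\cap\GG''\simeq\Rep^k LG$, in analogy with the centre of a von Neumann algebra.

\subsection*{Non-simply-connected Lie groups}
In this subsection only, let $G$ be any compact connected Lie group and $k\in H^4(BG,\IZ)$ a positive-definite
level. Transgression gives a central extension of $LG$ in which loops with
disjoint supports commute~\cite{Wal17}. The crossed module $\hO\to P$ is then
defined as before, and we take its eventually constant part as the path model of
$G_k$~\cite{LW23}. The vacuum representation generates a conformal net, whose
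representations are the model of $\Rep^k LG$ used in~\cite[\S4]{Hen17a}. This net
is a finite extension of a tensor product of a lattice net and nets of simply-connected
groups~\cite{Hen17c}, so it satisfies (N1)--(N4)~\cite{DX06,Gui20,Lon03}.

\begin{thm}\label{thm:connected}
Let $G$ be compact and connected and $k$ positive-definite. Define $\GG'$ to be
the category of local endomorphisms, as in Remark~\ref{rmk:constant}. Then
Theorems~\ref{thm:envelope} and~\ref{thm:centre} hold for $G$.
\end{thm}
\begin{proof}
With this definition of $\GG'$, Section~\ref{sec:local} is not needed.
Proposition~\ref{prop:kappa} and the proofs of the two theorems use only (N1)--(N3),
the existence of cut-offs, and the commutativity of loops with disjoint supports.
\end{proof}

For a torus $T$ the generalised centre is thus exactly $\Rep^k LT$. The extra factor
$\operatorname{Lie}(T)$ of the ordinary centre~\cite{FHLT10,Wei22} does not appear.

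\section{Comparison to the ordinary centre}\label{sec:compare}
We return to simple simply-connected $G$. By~\cite{Wei22},
$\pi_0\DZ G_k=Z(G)$. For $z\in Z(G)$, choose $\gamma_z\in P_{>0}$ equal to $z$ on
$[1,\infty)$, and write $\alpha_z=\alpha_{\gamma_z}$. The path $\gamma_z$ commutes with
$\Omega_{>1}$. As that group is perfect, $\gamma_z$ acts trivially on $\hO_{>1}$.
Hence $\alpha_z$ is local in every representation, and it is a localised automorphism of $\Aq$.

\begin{prop}\label{prop:functor}
The tensor functor $G_k\to\End(\Aq)$ induces a braided functor
$\DZ G_k\to\Rep^k LG$. It is injective on isomorphism classes of objects.
\end{prop}
\begin{proof}
Let $\delta$ be an eventually constant path. There are two unitary intertwiners
$\alpha_z\alpha_\delta\to\alpha_\delta\alpha_z$. One comes from the half-braiding of
$\gamma_z$ in $G_k$, and the other from the half-braiding of $\alpha_z$ in
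$\Sol$. They differ by a scalar, because $\Aq$ has trivial centre. Both are
natural and satisfy the hexagon equation, so these scalars form a character of
the group $\pi_0G_k=G$. This group is perfect. The two half-braidings therefore agree,
and the functor is braided.

The automorphism $\alpha_z$ twists the vacuum into the representation of highest
weight $k\omega$, where $\omega$ is the minuscule or zero coweight representing
$z$~\cite{TL99}. These representations are pairwise inequivalent.
\end{proof}

Except for $E_8$ at level 2, every invertible object is of this
form~\cite{Li01}. So this functor realises the equivalence that was found in~\cite{Wei22} by
comparing quadratic forms. It remains to prove the second part of Theorem~C.

\begin{thm}\label{thm:all}
Let $\KK$ be the collection of all representations of $\GG$, and let $\rho$ be an
irreducible object of $\Rep^k LG$. There is an object $(\varphi,e)$ of $\DZ(\KK)$ with
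$\varphi_\Aq\cong\rho$ if and only if $\rho\cong\alpha_z$ for some $z\in Z(G)$.
\end{thm}
\begin{proof}
The image of $\gamma_z$ in $\Env(\KK)$ lies in $\DZ(\KK)$, which gives one
direction. For the other, let $(\varphi,e)$ be given. Consider the local
endomorphism $\psi=\varphi_\Uq$ of the universal representation of
Example~\ref{ex:universal}. The vacuum representation defines a local homomorphism
$\pi:\Uq\to\Aq$, and $e_\pi$ shows that $\pi\psi\cong\rho\pi$.

\emph{Localising $\psi$.} Diffeomorphisms act on $\widehat{LG}$~\cite{PS86}. So the
reparametrisation used in~\eqref{eq:sigma} gives a homomorphism
$\hO\to\hO_{>n}$, and hence a local endomorphism of $\Uq$. As in (a) above,
its half-braiding is a unitary $t_n\in\Uq$ with $\psi=\Ad t_n$ on $u(\hO_{<n})$.
After conjugating $\psi$ by $t_0^*$, we may assume that it fixes $u(\hO_{<0})$. Being local, it also fixes
$u(\hO_{>b_0})$ for some $b_0>0$. It maps $u(\hO_{(-1,b_0+1)})$ into a stage. By
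Lemma~\ref{lem:generate}, there is therefore a number $b>b_0+1$ such that
\[
    \psi(u(h))\in W(\Omega_{<c})\qquad\text{for }h\in\hO_{<c},\quad c=b+1 .
\]
Put $d=b+2$ and $n=b+3$. Let $t$ be a unitary with $\psi=\Ad t$ on
$u(\hO_{<n})$. It commutes with $u(\hO_{(b,n)})$.

\emph{Decomposing $t$.} Let $N\subset\Omega$ be the normal subgroup of loops that
are trivial on $[c,d]$. The quotient $Q=\Omega/N$ is a group of maps $[c,d]\to G$.
Let $\lambda$ be the representation of $\Omega$ on $\ell^2(Q)$. By universality, there is a normal
homomorphism
\[
    \Delta:W\to W\bar\otimes B(\ell^2(Q)),\qquad u(h)\mapsto u(h)\otimes\lambda(h).
\]
For $q\in Q$, let $E_q(x)\in W$ be the $(q,e)$ matrix entry of $\Delta(x)$. The map $E_q$ is
normal. It fixes $u(h)$ if $h$ represents $q$, and kills it otherwise. Its other
properties can be checked on group elements: it is a $W(N)$-bimodule map, it takes
values in $W(N)u(h)$ for any $h$ representing $q$, and
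$\Ad u(h')\circ E_q=E_{h'qh'^{-1}}\circ\Ad u(h')$ for all $h'\in\hO$. Write $t^{(q)}=E_q(t)$.
The $(e,q)$ entry of $\Delta(t)$ is $t^{(q^{-1})}$, so unitarity gives
\begin{equation}\label{eq:sums}
    \sum_q t^{(q)*}\,t^{(q)}=1=\sum_q t^{(q)}\,t^{(q)*}.
\end{equation}
Moreover
\begin{equation}\label{eq:conj}
    u(h)\,t^{(q)}\,u(h)^*=t^{(hqh^{-1})}\qquad\text{for }h\in\hO_{(b,n)} .
\end{equation}
The element $t^{(q)*}t^{(q)}$ lies in $W(N)$, which commutes with $u(\hO_{(c,d)})$.
By~\eqref{eq:conj}, it is unchanged when $q$ is conjugated by $\Omega_{(c,d)}$. The
orbit of $q$ is infinite unless $q$ is constant with value in $Z(G)$. By the
first sum in~\eqref{eq:sums}, $t^{(q)}=0$ for all $q$ outside $Z(G)$.

For $z\in Z(G)$, write $t^{(z)}=y_z\,u(h_z)$, where $h_z$ is an $n$-cut-off of
$\gamma_z$ and $y_z\in W(N)$. Then $\sum_z y_zy_z^*=1$. Applying $E_z$ to
$\psi(u(h))\,t=t\,u(h)$ gives
\begin{equation}\label{eq:intertwine}
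    \psi(u(h))\,y_z=y_z\,\alpha_z(u(h))\qquad\text{for }h\in\hO_{<c}.
\end{equation}
Both $t^{(z)}$ and $u(h_z)$ commute with $u(\hO_{(b,d)})$, so $y_z$ does too.

\emph{Removing the right hand part.} We have $N=N_-\times N_+$, where $N_-$ and $N_+$ consist of
the loops supported in $(-\infty,c]$ and in $[d,\infty)$. Their lifts commute.
So there is a normal representation $\mu$ of $W(N)$ on $H_0\otimes H_0$ with
\[
    \mu(u(h_-h_+))=\pi(h_-)\otimes\pi(h_+).
\]
For $h\in\hO_{(b,d)}$, it satisfies
$\mu\circ\Ad u(h)=\Ad(\pi(h)\otimes1)\circ\mu$. Since $\sum_zy_zy_z^*=1$, some
$\mu(y_z)$ is non-zero. Choose a normal functional $\chi$ on $B(H_0)$ such that
\[
    x=(\id\otimes\chi)(\mu(y_z))\in\pi(\widehat N_-)''
\]
is non-zero. We claim that
\[
    \pi\psi(u(h))\,x=x\,\pi\alpha_z(u(h))\qquad\text{for all }h\in\hO .
\]
For $h\in\hO_{<c}$, this follows from~\eqref{eq:intertwine}. For $h$ in
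$\hO_{(b,d)}$ or in $\hO_{>c}$, both $\psi$ and $\alpha_z$ fix $u(h)$, and $x$
commutes with $\pi(h)$. These three groups generate $\hO$ by
Lemma~\ref{lem:generate}, which proves the claim.

As $\pi\psi\cong\rho\pi$, we obtain a non-zero operator on $H_0$ that intertwines
$\alpha_z$ and $\rho$ on $\pi(\hO)$, and hence on $\Aq$ by normality. Both
endomorphisms are localised, so the operator lies in $\Aq$ by (N1) and (N3). Both are
irreducible, so $\rho\cong\alpha_z$.
\end{proof}

\end{document}
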